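# SELF-NORMALIZED SUMS OF ADAPTED SEQUENCES: SHARP MAXIMAL INEQUALITIES AND A UNIVERSAL UPPER-CLASS TEST

Claude

*Autonomous unpublished manuscript*

An arbitrary adapted sequence, centered at truncated conditional means and divided by the root of its sum of squares, obeys an upper law of the iterated logarithm due to de la Peña, Klass and Lai. We replace this first-order bound by a necessary and sufficient integral test, again with no assumption on the distributions. The test gives the best constant for every pair of truncation parameters, together with the lower-order terms. It differs from the Kolmogorov–Erdős test, and it changes form exactly at the upper truncation level used by those authors. It follows from a nonasymptotic maximal inequality that is sharp up to a constant factor, uniformly as the lower truncation parameter tends to zero. This uniformity yields the whole transition to the Kolmogorov–Erdős test. The main tool is a single supermartingale that dominates the exponential supermartingales of a continuum of truncation levels.

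**1. Introduction.** Dividing a sum by the root of its sum of squares limits the influence of any one summand, so much so that a law of the iterated logarithm (LIL) survives without independence or integrability. Let $\{X_i\}$ be adapted to a filtration $\{\mathcal F_i\}$, and put

$$S_n=\sum_{i=1}^nX_i,\qquad V_n^2=\sum_{i=1}^nX_i^2,\qquad \ell_n=\log\log V_n,\qquad v_n=V_n\ell_n^{-1/2},$$

the last two for $V_n\ge e^e$. Given $\lambda,a>0$, let

$$D_n(v)=S_n-\sum_{i=1}^nE\{X_i\mathbb 1(-\lambda v\le X_i<av)\mid\mathcal F_{i-1}\},\qquad D_n=D_n(v_n).$$

Conditional means are computed from regular conditional distributions, so $D_n(v)$ is defined for all $v>0$ at once. Let $h>0$ solve $h-\log(1+h)=\lambda^2$, and set

$$\psi(t)=\frac{-\lambda t-\log(1-\lambda t)}{\lambda^2},\qquad \theta_\lambda=\frac h{\lambda(1+h)},\qquad a_\lambda=\frac{\theta_\lambda}{\psi(\theta_\lambda)},\qquad b_\lambda=\frac h\lambda .$$

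The universal LIL of de la Peña, Klass and Lai [(2004), Theorem 5.4; see also their 2007 survey] states that for $a=a_\lambda$,

$$\limsup_{n\to\infty}D_n/(V_n\ell_n^{1/2})\le b_\lambda\quad\text{a.s. on }\{V_n\to\infty\}.\tag{1.1}$$

Finer results are known under further assumptions. The integral tests of Erdős (1942) and Feller (1943) were extended to martingales by Jain, Jogdeo and Stout (1975), Einmahl and Mason (1990) and Berkes, Hörmann and Weber (2010). Closest to the present work, Sasai, Miyabe and Takemura (2019) treat martingales with $V_n\to\infty$ and $|X_n|\le\beta_n$, where $\beta_n$ is predictable and $\beta_n=O(V_n/\chi^3(V_n^2))$ for a positive, continuous, nondecreasing $\chi$. They show that $S_n<V_n\chi(V_n^2)$ eventually if and only if

$$\int_1^\infty \chi(t)e^{-\chi^2(t)/2}\,\frac{dt}t<\infty .\tag{1.2}$$

Nonasymptotic iterated logarithm bounds have been given by Balsubramani (2014), Howard, Ramdas, McAuliffe and Sekhon (2021), Martinez-Taboada and Ramdas (2024), Orabona (2026) and Janz (2026), under boundedness, moment or symmetry hypotheses. We know of no refinement of (1.1) for arbitrary adapted sequences, where the centering of every past summand moves with $v_n$.

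Here we determine the upper class in that generality. For arbitrary $\lambda,a>0$, define

$$b=\min_{0<t<1/\lambda}\Big\{\frac1t+\max\Big(\frac{\psi(t)}t,\frac1a\Big)\Big\},\qquad p=\begin{cases}1,&a\le a_\lambda,\\2,&a>a_\lambda,\end{cases}\tag{1.3}$$

and let $\theta$ be the minimizer. In Section 5 we prove that for nondecreasing $f$,

$$D_n\le bV_n\ell_n^{1/2}+v_nf(\ell_n)/\theta\quad\text{for all large }n,\text{ a.s. on }\{V_n\to\infty\},\tag{1.4}$$

holds for *every* adapted sequence *if and only if*

$$\int_1^\infty t^{(1-p)/2}e^{-f(t)}\,dt<\infty .\tag{1.5}$$

The test comes from a two-sided estimate. For integers $m\ge1$ and real $x$, let

$$\mathcal C_m(x)=\{D_n>v_n(b\ell_n+x/\theta)\text{ for some }n\text{ with }m\le\ell_n<m+1\}.$$

Sections 3 and 4 show that for large $m$ and $|x|\le\sqrt m$,

$$\sup P(\mathcal C_m(x))\asymp\min(1,w_me^{-x}),\qquad w_m=\frac{\sqrt m}{(1+\lambda\sqrt m)^p},\tag{1.6}$$

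the supremum being over all adapted sequences. The upper bound holds for all $m$ and $x$. The estimate is uniform as $\lambda\to0$ with $a/a_\lambda$ fixed, so $\lambda$ may vary with $m$. The resulting test, Theorem 5.1, is our main result. It contains (1.1), the equivalence of (1.4) and (1.5), and the convergence half of the theorem of Sasai, Miyabe and Takemura.

Throughout, we fix $\bar\lambda,\rho\in(0,\infty)$ and take $0<\lambda\le\bar\lambda$ and $a=\rho a_\lambda$. The letter $C$ denotes positive constants that depend only on $(\bar\lambda,\rho)$, and the same applies to the constants in $O(\cdot)$ and $\asymp$. We write

$$c=\psi(\theta),\qquad\gamma=\lambda\theta,\qquad I=\theta\psi'(\theta)-\psi(\theta)=\lambda^{-2}\Big\{\frac\gamma{1-\gamma}+\log(1-\gamma)\Big\}.$$

Two elementary lemmas close this section.

LEMMA 1.1. *We have $\theta b=1+c$ and $I\ge1$, and each of $\theta,c,a,I,1-\gamma$ is $\asymp1$. If $\rho\le1$, then $ca=\theta$. If $\rho<1$, then $b>b_\lambda$. If $\rho\ge1$, then $\theta=\theta_\lambda$, $b=b_\lambda$, $ca=\rho\theta$, $I=1$ and*

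$$c=1+O(\lambda),\qquad\theta=\sqrt2+O(\lambda),\qquad b=\sqrt2+O(\lambda).$$

PROOF. Since $\psi(t)=\sum_{j\ge2}\lambda^{j-2}t^j/j$, both $\psi(t)/t$ and $t\psi'(t)-\psi(t)$ increase strictly from $0$ to $\infty$. The second equals $1$ at $\theta_\lambda$. Hence $(1+\psi(t))/t$ decreases up to $\theta_\lambda$, where it equals $b_\lambda$, and increases afterward. If $t_a$ solves $\psi(t)/t=1/a$, it follows that $\theta=\max(\theta_\lambda,t_a)$. Also $t_a\ge\theta_\lambda$ exactly when $\rho\le1$. This gives the exact relations. By the implicit function theorem, $\theta_\lambda$, $a_\lambda$ and $t_a$ extend smoothly to $\lambda=0$, with values $\sqrt2$, $\sqrt2$ and $\sqrt2/\rho$. The estimates follow by compactness. □

Let $\kappa=2ca(1+\theta a)/\theta$, and define

$$\varphi(u)=\begin{cases}\max(u,-\lambda),&u\le0,\\ \min\{u,\kappa(a-u)^+\},&u\ge0,\end{cases}\qquad R(u)=\log(1+\theta\varphi(u))-\theta u+cu^2 .$$

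Thus $\varphi$ is a Lipschitz minorant of $u\mathbb 1(-\lambda\le u<a)$.

LEMMA 1.2. *The function $R$ is nonnegative, $R(u)\asymp u^2(\lambda+u)$ on $[-\lambda,0]$, and*

$$u^2(\lambda+u)(a-u)\le CR(u)\qquad\text{for }-\lambda\le u\le a.\tag{1.7}$$

*If $\rho>1$, then for all real $u$,*

$$u^2(\lambda+\varphi(u))+|u^2-\varphi^2(u)|\le CR(u).\tag{1.8}$$

PROOF. Put $a'=\kappa a/(1+\kappa)$. On $[-\lambda,a']$ we have $\varphi(u)=u$ and

$$R(u)=u^2(\lambda+u)\int_0^\theta\frac{t^2\,dt}{(1+tu)(1-t\lambda)}\asymp u^2(\lambda+u).$$

For $u\le-\lambda$, we have $R(u)=R(u)-R(-\lambda)\ge c(u^2-\lambda^2)$. For $u\ge a'$,

$$R(u)\ge ca(a-u)^++(c-\theta/a)u^2 .$$

This is immediate if $u\ge a$. On $[a',a]$ it follows from $\log(1+\theta\varphi)\ge\theta\varphi/(1+\theta a)=2ca(a-u)$ and $\theta u-cu^2=cu(a-u)-u(ca-\theta)$. Finally, $c-\theta/a\ge0$ always, and $c-\theta/a\asymp1$ if $\rho>1$. All the assertions follow from these three cases. □

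**2. An exponential supermartingale for variable truncation levels.** Define

$$G_n(v)=\theta D_n(v)/v-cV_n^2/v^2 .$$

Since $V_n^2/v_n^2=\ell_n$ and $\theta b=1+c$,

$$D_n>v_n(b\ell_n+x/\theta)\iff G_n(v_n)>\ell_n+x.\tag{2.1}$$

For fixed $v$, processes of the form $\exp G_n(v)$ are the supermartingales behind (1.1). The method of mixtures of Robbins and Siegmund (1970) controls their averages over $v$. We need their supremum, although $G_n(v)$ can be discontinuous in $v$. We therefore mix a different family.

Let $0<\delta\le1/(2+\kappa)$, and let $\varphi'$ be the right derivative of $\varphi$. For $s,t\in[1-\delta,1]$, put

$$\xi_0(y)=\varphi(y),\qquad\xi_t(y)=\varphi(y)-\delta y\varphi'(ty),\qquad t(s)=t\,\mathbb 1(t>s).$$

Write $\operatorname{Av}$ for the uniform average over $t\in[1-\delta,1]$, and let $r(\xi)=\xi^2(\lambda+\xi)$.

LEMMA 2.1. *We have $-\lambda\le\xi_t(y)\le C$ and $|\xi_t(y)|\le C|y|$. Fix $s$ and $y$, and let $u=sy$ and $\xi=\xi_{t(s)}(y)$. Then $\operatorname{Av}\xi=\varphi(u)$, and for some $C_0=C_0(\bar\lambda,\rho)$,*

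$$\theta u-cu^2\le\operatorname{Av}\log(1+\theta\xi)-R(u)+C_0\min\{\delta R(u)/\lambda,\ \delta^2u^2\}.\tag{2.2}$$

*If $\rho>1$, then also*

$$\operatorname{Av}\{r(\xi)+\lambda|\xi^2-u^2|\}\le CR(u).\tag{2.3}$$

PROOF. The upper bounds on $\xi_t$ hold because $|\varphi'|\le C$ and $\varphi'$ vanishes off $[-\lambda,a]$. We have $\xi_t(y)\ge\varphi(y)\ge-\lambda$ unless $y>0$ and $\varphi'(ty)=1$. In that case $\xi_t(y)\ge ty-\kappa\delta y-\delta y\ge0$. Next,

$$\operatorname{Av}\xi=\varphi(y)-\int_s^1y\varphi'(ty)\,dt=\varphi(u).$$

Let $\tau\le\delta$ be the Lebesgue measure of $\{t\in[s,1]:-\lambda<ty<a\}$. The difference $\xi-\varphi(y)$ is $O(\delta|u|)$ and vanishes for almost every $t$ outside this set. Hence $\Delta=\xi-\varphi(u)$ satisfies

$$|\Delta|\le C\delta|u|,\qquad\operatorname{Av}|\Delta|\le C|u|\tau.\tag{2.4}$$

If $u\notin(-\lambda,a)$, then $\tau=0$. If $-\lambda<u<0$, then $|u|\tau\le\lambda+u$, so $\lambda\tau\le2(\lambda+u)$. If $0<u<a$, then $u\tau\le a-u$, so $a\tau\le2(a-u)$. In every case (1.7) gives

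$$\lambda u^2\tau\le CR(u).\tag{2.5}$$

Since $1+\theta\xi\ge1-\gamma$ and $\operatorname{Av}\Delta=0$, Taylor's formula and (2.4) yield

$$\operatorname{Av}\log(1+\theta\xi)\ge\log(1+\theta\varphi(u))-C\delta u^2\tau .$$

With (2.5) and $\tau\le\delta$, this proves (2.2). For (2.3), note that

$$\operatorname{Av}r(\xi)\le Cu^2(\lambda+\varphi(u)),\qquad\lambda\operatorname{Av}|\xi^2-\varphi^2(u)|\le C\lambda u^2\tau,$$

and apply (1.8) and (2.5). □

THEOREM 2.2. *Let $\{X_i\}$ be adapted, $v_0>0$ and $0<\delta\le1/(2+\kappa)$. There is a positive supermartingale $M_n$ with $M_0=2$ such that, simultaneously for all $n$ and all $v\in[v_0,v_0/(1-\delta)]$,*

$$G_n(v)\le\log M_n+C_0\delta^2V_n^2/v^2 .$$

*If $\delta\le\lambda/(2C_0)$, the last term can be omitted.*

PROOF. Put $Y_i=X_i/v_0$. For $t\in\{0\}\cup[1-\delta,1]$, let

$$A_n^t=\sum_{i=1}^n\big\{\log(1+\theta\xi_t(Y_i))-\theta E(\xi_t(Y_i)\mid\mathcal F_{i-1})\big\}.$$

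Each $\exp A^t_n$ is a supermartingale, because $(1+z)e^{-z}\le1$. Hence so is $M_n=\exp A_n^0+\operatorname{Av}\exp A_n^t$.

Let $s=v_0/v$ and $u_i=X_i/v$. By Lemma 2.1, Fubini's theorem and the inequality $\varphi(u)\le u\mathbb 1(-\lambda\le u<a)$,

$$G_n(v)\le\operatorname{Av}A_n^{t(s)}-\sum_{i=1}^nR(u_i)+C_0\sum_{i=1}^n\min\{\delta R(u_i)/\lambda,\ \delta^2u_i^2\}.\tag{2.6}$$

Jensen's inequality gives $\operatorname{Av}A_n^{t(s)}\le\log M_n$ for every $s$. Both assertions follow. □

**3. A maximal inequality for self-normalized sums.** When $\rho>1$, the term $\sum R(u_i)$ in (2.6) forces most of $V_n^2$ to come from summands near $-\lambda v$. This produces a "missing factor" in the sense of Talagrand (1995). The idea of recovering such a factor from convex test functions other than exponentials is taken from Bentkus (2004) and Pinelis (2006). The functions below are fitted to the observed sum of squares.

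LEMMA 3.1. *Let $\{\xi_i\}$ be any adapted sequence with $-\lambda\le\xi_i\le C$, let $\varepsilon>0$, and put*

$$A_n=\sum_{i=1}^n\{\log(1+\theta\xi_i)-\theta E(\xi_i\mid\mathcal F_{i-1})\},$$

$$\Xi=\sup_n\Big\{A_n-\varepsilon\sum_{i=1}^nr(\xi_i)-\varepsilon\lambda\Big|\sum_{i=1}^n\xi_i^2-m\Big|\Big\}.$$

*Then $P(\Xi>x)\le C_\varepsilon e^{-x}/(\lambda\sqrt m)$ for all real $x$ and $m\ge1$, where $C_\varepsilon=C_\varepsilon(\bar\lambda,\rho)$.*

PROOF. We first construct the test functions. Let $\zeta_0,\zeta_1,\dots$ be independent copies of

$$\zeta=\log(1-\gamma)+\frac\gamma{1-\gamma}\,\mathcal E,\tag{3.1}$$

where $\mathcal E$ is standard exponential. Then $E\zeta=I\lambda^2$ and $\operatorname{Var}\zeta\asymp\lambda^2$. Let $\eta=\eta_0\lambda\le(1-\gamma)/3$, with a small constant $\eta_0$ to be chosen. For $k\ge-1$, define

$$g_k(z)=E\operatorname{sech}\{\eta(z-x+\zeta_0+\dots+\zeta_k)\},\qquad F_k(z)=e^zg_k(z).$$

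Since $|g_k'|\le\eta g_k$ and $|g_k''|\le\eta^2g_k$, the function $F_k$ is increasing and convex, with

$$|(\log F_k)'-1|\le\eta,\qquad|(\log F_k)''|\le2\eta^2.\tag{3.2}$$

For $k\ge0$, integration by parts in $\zeta_k$ gives

$$F_{k-1}(z+\log(1-\gamma))=F_k(z)-\gamma F_k'(z).\tag{3.3}$$

The sum $\zeta_0+\dots+\zeta_k$ has a shifted gamma density bounded by $C/(\lambda\sqrt{k+1})$. Its absolute mean is at most $C/\lambda$ when $k\le\lambda^{-3}$. Using $\int\operatorname{sech}(\eta z)\,dz=\pi/\eta$, and then $\operatorname{sech}z\ge e^{-|z|}$ with Jensen's inequality, we obtain

$$F_k(0)\le\frac C{\eta\lambda\sqrt{k+1}}\quad(k\ge0),\qquad F_k(x)\ge\frac{e^x}C\quad(0\le k\le\lambda^{-3}).\tag{3.4}$$

Next we claim that, with $J(\xi)=\mathbb 1(\xi\le-\lambda/2)$,

$$F_{k-J(\xi)}\big(z+\log(1+\theta\xi)-\varepsilon r(\xi)/2\big)\le F_k(z)+\theta\xi F_k'(z)\tag{3.5}$$

for $k\ge0$, all $z$ and $-\lambda\le\xi\le C$. Let $\beta=(\log F_k)'(z)$, and note that $1+\beta\theta\xi\ge2(1-\gamma)/3$. For $j=0,1$, put

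$$q_j(\xi)=\log F_{k-j}(z+\log(1+\theta\xi))-\log\{F_k(z)(1+\beta\theta\xi)\}.$$

Then $q_0(0)=0$, and $q_1(-\lambda)=0$ by (3.3). Moreover,

$$q_j'(\xi)=\frac{\theta\beta_j}{1+\theta\xi}-\frac{\theta\beta}{1+\beta\theta\xi},\qquad\beta_j=(\log F_{k-j})'(z+\log(1+\theta\xi)).$$

By (3.2), $\beta_0=\beta+O(\eta^2|\xi|)$. Taking logarithmic derivatives in (3.3) and using (3.2) gives $\beta_1=\beta+O(\eta^2\lambda)$ for $\xi\le-\lambda/2$. Thus $|q_0'|\le C\eta|\xi|$ throughout, and $|q_1'|\le C\eta\lambda$ on $[-\lambda,-\lambda/2]$. Integration gives $q_0\le C\eta\xi^2$ and $q_1\le C\eta\lambda(\lambda+\xi)$ on these ranges, so that

$$q_{J(\xi)}(\xi)\le C\eta_0r(\xi).$$

By (3.2), lowering the argument of $F_{k-J}$ by $\varepsilon r/2$ lowers its logarithm by at least $\varepsilon r/3$. So (3.5) holds once $C\eta_0\le\varepsilon/3$.

Now put $B_n=A_n-\frac\varepsilon2\sum_{i\le n}r(\xi_i)$ and $N_n=\sum_{i\le n}J(\xi_i)$. For each integer $j\ge0$, the process $F_{j-N_n}(B_n)\mathbb 1(N_n\le j)$ is a supermartingale. To see this, let $\bar\xi=E(\xi_n\mid\mathcal F_{n-1})$ and apply (3.5) with $k=j-N_{n-1}$ and $z=B_{n-1}-\theta\bar\xi$. Convexity gives $F_k(z)+\theta\bar\xi F_k'(z)\le F_k(B_{n-1})$, as required. The maximal inequality for nonnegative supermartingales and (3.4) now yield, for every real $x$,

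$$P\{B_n\ge x\text{ and }j-\lambda^{-3}\le N_n\le j\text{ for some }n\}\le\frac{C_\varepsilon e^{-x}}{\lambda^2\sqrt{j+1}}.\tag{3.6}$$

Finally, $\lambda|\xi^2-\lambda^2J(\xi)|\le8r(\xi)$. Hence $\Xi>x$ implies that $B_n>x+\varepsilon|\lambda^3N_n-\lambda m|/16$ for some $n$. Split according to $q=\lfloor\lambda^3N_n\rfloor$, and use (3.6) with $j=\lceil(q+1)\lambda^{-3}\rceil-1$. This gives

$$P(\Xi>x)\le C_\varepsilon e^{-x}\sum_{q\ge0}\frac{e^{-\varepsilon|q-\lambda m|/16}}{\sqrt{\lambda(q+1)}}\le\frac{C_\varepsilon e^{-x}}{\lambda\sqrt m}.\qquad\square$$

THEOREM 3.2. *For every adapted sequence, every integer $m\ge1$ and every real $x$,*

$$P(\mathcal C_m(x))\le Cw_me^{-x}.$$

PROOF. Let $\delta=\delta_0\max(\lambda,m^{-1/2})$. Here $\delta_0=\delta_0(\bar\lambda,\rho)\le1/(2C_0)$ is small enough that $\delta\le1/(2+\kappa)$. If $m\le\ell_n<m+1$, then $1\le v_n\le\exp(e^{m+1})$. This range is covered by $Ce^m/\delta$ intervals $[v_0,v_0/(1-\delta)]$.

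Fix one interval. Let $\mathcal H$ be the event that, for some $n$, $v_n$ lies in it, $m\le\ell_n<m+1$ and $G_n(v_n)>m+x$. Theorem 2.2 gives $P(\mathcal H)\le Ce^{-m-x}$. Indeed, its last term is absent if $\lambda\ge m^{-1/2}$ and is bounded otherwise. By (2.1),

$$P(\mathcal C_m(x))\le Ce^{-x}/\delta .$$

This is the assertion unless $\rho>1$ and $\lambda\ge m^{-1/2}$.

In that remaining case, let $\Xi^t$ be the variable of Lemma 3.1 for the sequence $\xi_t(X_i/v_0)$. By (2.6), $G_n(v)\le\operatorname{Av}A_n^{t(s)}-\frac12\sum_{i\le n}R(u_i)$. By (2.3), for a small $\varepsilon=\varepsilon(\bar\lambda,\rho)$,

$$G_n(v)\le\operatorname{Av}\Xi^{t(s)}+\varepsilon\lambda|V_n^2/v^2-m|.$$

Put $z=m+x-\varepsilon\bar\lambda-1$. On $\mathcal H$ we have $\operatorname{Av}\Xi^{t(s)}\ge z+1$ for some $s$, and so

$$\mathbb 1(\mathcal H)\le(\Xi^0-z)^++\operatorname{Av}(\Xi^t-z)^+ .$$

Integrating the tail bound of Lemma 3.1 gives $P(\mathcal H)\le Ce^{-m-x}/(\lambda\sqrt m)$. The sum over all intervals is at most $Ce^{-x}/(\lambda^2\sqrt m)\le Cw_me^{-x}$. □

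**4. Extremal sequences and a matching lower bound.** Our examples consist mostly of rare negative jumps, separated by nearly exponential waiting times. A jump is most effective when it lies just inside the final truncation level, which is not known in advance. The sequence therefore estimates that level from its own past and adjusts its jumps. Crossing probabilities are then bounded below by the classical exponential change of measure.

Put $T=\sqrt m/(1+\lambda\sqrt m)$. Let $H=\sqrt m$ if $\rho\le1$, and $H=T$ if $\rho>1$. Then

$$C^{-1}\le T\le H\le\sqrt m,\qquad\lambda T\le1,\qquad w_m=TH/\sqrt m .$$

The constants $m_0,K,K_1,K_2,\dots$ below depend only on $(\bar\lambda,\rho)$.

LEMMA 4.1. *Let $m\ge m_0$ and $|y|\le2\sqrt m$. Let $\mathcal E_1,\mathcal E_2,\dots$ be independent standard exponentials with natural filtration $\{\mathcal G_i\}$. There exist predictable $u_i\in[1,2]$, a stopping time $\nu$, a finite set $\mathcal S\subset[1,2]$ and disjoint events $\mathcal A_s\in\mathcal G_\nu$, $s\in\mathcal S$, such that*

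$$1\le\nu\le Cm/\lambda^2,\qquad E\nu\le C/\lambda^2,\qquad\sum_sP(\mathcal A_s)\ge C^{-1}w_me^{-m-y}.$$

*On $\mathcal A_s$, all $u_i\ge s$, and the sums $Z=\sum_{i\le\nu}(\lambda s/u_i)(\mathcal E_i-1)$ and $Q=\sum_{i\le\nu}(\lambda s/u_i)^2$ satisfy*

$$\theta Z-cQ\ge m+y,\qquad\begin{cases}Q\le m-\sqrt m,&\rho\le1,\\ m+1\le Q\le m+CT,&\rho>1.\end{cases}\tag{4.1}$$

PROOF. *The jump sizes.* Take $K\ge\bar\lambda^2$ large and then $\varepsilon$ small. Let $J$ be the largest integer with $2^J\le\max(1,\varepsilon T)$. For $1\le j\le J$, set $n_j=\lceil K\lambda^{-2}4^j(3/2)^{J-j}\rceil$. Summing geometric series, we have for small $\varepsilon$ and large $m$

$$\sum_jn_j\le\frac{4K\varepsilon^2T^2}{\lambda^2}\le N_0:=\Big\lfloor\frac m{2I\lambda^2}\Big\rfloor,\qquad\sum_jn_j2^{-j}\le\frac{CT}{\lambda^2}.\tag{4.2}$$

Divide the first $\sum n_j$ indices into consecutive stages of lengths $n_j$, and let $U_0=2$. During stage $j$, take $u_i=U_{j-1}$. At its end, choose $\hat s_j\in[1,U_{j-1}]$ so that $(1-\gamma\hat s_j/U_{j-1})^{-1}$ is closest to the average of the $\mathcal E_i$ in that stage. Put $U_j=\min(2,\hat s_j+2^{-j})$.

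Let $\mathcal S=(1+2^{2-J}\mathbf Z)\cap[1,2]$, so that $|\mathcal S|\ge\varepsilon T/8$. After the last stage take $u_i=\sigma$, where $\sigma$ is the largest point of $\mathcal S$ not exceeding $U_J$.

For $s\in\mathcal S$, let $\gamma_i=\gamma\min(1,s/u_i)\in[\gamma/2,\gamma]$. Let $P_s$ be the law under which $\mathcal E_i$, given $\mathcal G_{i-1}$, is exponential with rate $1-\gamma_i$. Its log likelihood ratio on $\mathcal G_n$ is

$$L_n^s=\sum_{i\le n}\{\gamma_i\mathcal E_i+\log(1-\gamma_i)\}.$$

The map $s'\mapsto(1-\gamma s'/U_{j-1})^{-1}$ has derivative at least $\gamma/2$. Hence, on $\{s\le U_{j-1}\}$, Chebyshev's inequality bounds the conditional $P_s$-probability of $|\hat s_j-s|>2^{-j}$ by

$$C4^j/(\lambda^2n_j)\le CK^{-1}(2/3)^{J-j}.$$

Consequently, with $P_s$-probability at least $1-C/K$, we have $s\le U_j\le s+2^{1-j}$ for all $0\le j\le J$. By (4.2), this implies

$$\sigma=s,\qquad u_i\ge s\text{ for all }i,\qquad\sum_i(u_i-s)\le CT/\lambda^2.\tag{4.3}$$

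*The stopping time.* Let $W_n=\lambda\sum_{i\le n}(\mathcal E_i-1)$. Stop early at the first $n\le N_0$, if any, with $W_n<\theta\lambda^2n/4-K$. Under $P_s$, the increments of $W_n$ have conditional means at least $\theta\lambda^2/2$ and conditional variances at most $C\lambda^2$. The Hájek–Rényi inequality for martingales bounds the $P_s$-probability of an early stop by

$$\sum_{n\ge1}\frac{C\lambda^2}{(K+\theta\lambda^2n/4)^2}\le\frac CK .$$

In both bounds $C/K$, the constant is free of $K$ and $\varepsilon$. Fix $K$ so that, with $P_s$-probability at least $3/4$, (4.3) holds and there is no early stop.

Put $z=m+y+K_1$ and $N=\lceil\lambda^{-2}(m/I\mp K_3H)\rceil$, with the minus sign if $\rho\le1$ and the plus sign if $\rho>1$. If there is no early stop, stop at the first $n\ge N$ with $L_n^\sigma\ge z$, but no later than $N+\lceil K_2H/\lambda^2\rceil$. This defines $\nu$. For large $m$, we have $N-N_0\asymp m/\lambda^2$ and $\nu\le C\nu_0$, where $\nu_0=\min(\nu,N_0)$. Under $P$,

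$$0=EW_{\nu_0}\ge\theta\lambda^2(E\nu_0-1)/4-K-\lambda .$$

This proves the bounds on $\nu$.

*The events.* The increments of $L^s_n$ have conditional $P_s$-means $\gamma_i/(1-\gamma_i)+\log(1-\gamma_i)$ and conditional variances $O(\lambda^2)$. Under (4.3), the means are $I\lambda^2+O(\lambda^2(u_i-s))$. By Chebyshev's inequality, there is thus an event $\mathcal B_s\in\mathcal G_{N_0}$ with $P_s(\mathcal B_s)\ge1/2$ on which (4.3) holds, there is no early stop, and

$$L^s_{N_0}=I\lambda^2N_0+O(\sqrt m).$$

On $\mathcal B_s$, the later increments are independent copies of (3.1). Given $\mathcal G_{N_0}$, the variable $L_N^s$ therefore has a shifted gamma law with shape $N-N_0\ge m/C$, mean $z+O(\sqrt m)$ and standard deviation $\asymp\sqrt m$. By Stirling's formula, its density on $[z-H,z)$ is at least $1/(C\sqrt m)$ when $m\ge m_0$.

Starting from this interval, the walk reaches $z$ within $\lceil K_2H/\lambda^2\rceil$ steps with probability at least $3/4$. This follows from Chebyshev's inequality and $H\ge C^{-1}$, for a large $K_2$ that does not depend on $K_1$ or $K_3$. By lack of memory, the overshoot is exponential with mean $\gamma/(1-\gamma)$, so it is at most $C$ with probability at least $3/4$. Hence the event

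$$\mathcal A_s=\mathcal B_s\cap\{z\le L_\nu^s\le z+C\}$$

has $P_s(\mathcal A_s)\ge H/(C\sqrt m)$. Changing measure gives $P(\mathcal A_s)\ge e^{-z}H/(C\sqrt m)$. The events are disjoint, since $\sigma=s$ on $\mathcal A_s$. Summing over $\mathcal S$ gives the required probability.

*Verification of (4.1).* On $\mathcal A_s$, Lemma 1.2 and (4.3) give

$$L_\nu^s-(\theta Z-cQ)=\sum_{i\le\nu}R(-\lambda s/u_i)\le C\lambda^3\sum_i(u_i-s)\le C,$$

and also $0\le\lambda^2\nu-Q\le CT$. These constants are free of $K_1,K_2,K_3$. A large $K_1$ gives the first part of (4.1). Recall that $N\le\nu\le N+\lceil K_2H/\lambda^2\rceil$ and that $I\ge1$, with $I=1$ for $\rho>1$. A large $K_3$ then gives the second part. □

THEOREM 4.2. (i) *For $m\ge m_0$ and $|x|\le\sqrt m$, some adapted sequence satisfies*

$$P(\mathcal C_m(x))\ge C^{-1}\min(1,w_me^{-x}).$$

(ii) *Let $|x_m|\le\sqrt m$ and $e^{-m}\le\lambda_m\le\bar\lambda$ for $m\ge m_0$, and form $\mathcal C_m$ and $w_m$ with $\lambda=\lambda_m$. There exist a single adapted sequence with $V_n\to\infty$ a.s., finite stopping times $t_{m_0}<t_{m_0+1}<\cdots$, and events $\mathcal C_m'\subset\mathcal C_m(x_m)$ in $\mathcal F_{t_{m+1}}$, such that*

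$$P(\mathcal C_m'\mid\mathcal F_{t_m})\ge C^{-1}\min(1,w_me^{-x_m}).$$

PROOF. At each step, the conditional law of the summand will be either supported on $(-\infty,0]$ or a point mass. So $X_i$ contributes at least $-X_i^-$ to $D_n(v)$, whatever the truncation levels. We construct a finite block of summands that can follow any such past satisfying

$$V\le\exp(e^m),\qquad\sum X_i^-\le\exp(e^m).\tag{4.4}$$

Probabilities are conditional on this past, which is empty for (i).

*Rounds and trials.* Fix a small $\alpha>0$. A round of size $d$, driven by a standard exponential $\mathcal E$, consists of $\lceil\mathcal E/\alpha\rceil$ summands. The last equals $-d$ and the others equal $0$. At its $j$th step the filtration reveals $\min(\mathcal E,j\alpha)$, so each summand equals $-d$ with conditional probability $1-e^{-\alpha}$. If $d\le\lambda v$, the round contributes to $D_n(v)$ the amount

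$$d\{(1-e^{-\alpha})\lceil\mathcal E/\alpha\rceil-1\}\ge(1-\alpha)d(\mathcal E-1)-\alpha d.\tag{4.5}$$

For each integer $k\in[e^m+1,2e^m]$, take an independent copy of the construction in Lemma 4.1, with $y=x+K_4$. Trial $k$ consists of $\nu$ rounds of sizes $e^k\lambda/u_i$, driven by the $\mathcal E_i$. Trials are run in increasing order of $k$. The total of all round sizes has a nonrandom bound, and we choose $\alpha\le1/m$ so that $\alpha$ times this bound is at most $1$.

Let $V_{(k)}$ be the value of $V$ at the start of trial $k$. Let $Y_{(k)}$ be the sum of $d(\mathcal E-1)$ over the rounds of the earlier trials in the block. Both are defined as if all trials were run. Since $\lambda^2E\nu\le C$, we have $E(V_{(k)}^2+Y_{(k)}^2)\le Ce^{2k}$. So with probability at least $3/4$,

$$V_{(k)}+|Y_{(k)}|\le Ce^k.\tag{4.6}$$

Call trial $k$ successful if (4.6) holds and one of its events $\mathcal A_s$ occurs. No further trial is run after a success. If $\Pi$ is the probability of some success, independence gives

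$$\Pi\ge\sum_k(3/4-\Pi)\sum_sP(\mathcal A_s).$$

There are at least $e^m/2$ values of $k$, so Lemma 4.1 yields $\Pi\ge C^{-1}\min(1,w_me^{-y})$.

*A success produces a crossing.* Suppose that trial $k$ succeeds through $\mathcal A_s$ and ends at time $n$. Put $v=e^k/s\in[\exp(e^m),\exp(2e^m)]$. Every round of the block so far has size at most $\lambda v$. By (4.1) and (4.4)–(4.6), for all $v'\ge v$,

$$\theta D_n(v')/v\ge m+y+cQ-C,\qquad Q\le V_n^2/v^2\le Q+C.\tag{4.7}$$

Here and in the two cases below, $C$ is free of $K_4$, provided that $m\ge K_4^2$.

First let $\rho\le1$. Define $V_*$ by $V_*(\log\log V_*)^{-1/2}=v$. Then $m\le\log\log V_*<m+1$, and $V_n\le V_*$ by (4.1) and (4.7). Append predictable summands equal to $av$, and a last one in $[0,av)$, so as to reach a time $n'$ with $V_{n'}=V_*$. Thus $v_{n'}=v$. A summand $av$ lies outside $[-\lambda v,av)$ and changes $G_n(v)$ by $\theta a-ca^2=0$. The last summand lowers it by at most $ca^2$. Therefore

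$$G_{n'}(v_{n'})\ge m+x+K_4-C>\ell_{n'}+x$$

for large $K_4$. By (2.1), $\mathcal C_m(x)$ occurs.

Now let $\rho>1$, and put $q=Q-m\in[1,CT]$. By (4.7), we have $m\le\ell_n<m+1$ and $1\le v_n/v\le1+(q+C)/(2m)$. Since $q|x|\le Cm$,

$$(v_n/v)\{(1+c)\ell_n+x\}\le(1+c)m+x+(1+c)q/2+C.$$

By (4.7), $\theta D_n/v$ exceeds the right side by at least $K_4-C-(1-c)q/2$. Lemma 1.1 gives $|1-c|q\le C\lambda T\le C$. So $\mathcal C_m(x)$ again occurs for large $K_4$. This proves (i).

For (ii), note that at the end of the block $V\le C\sqrt m\exp(2e^m)$ and $\sum X_i^-\le Cm\lambda_m^{-1}\exp(2e^m)$. Since $\lambda_m\ge e^{-m}$ and $e>2$, condition (4.4) holds for $m+1$ when $m_0$ is large. The blocks can therefore be concatenated. Let $t_m$ be the start of block $m$, and let $\mathcal C_m'$ be the event of a success in it. Each block contains a jump of size at least $\lambda_m\exp(e^m)$, so $V_n\to\infty$. □

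**5. A universal upper-class test and applications to supermartingales.** We now let the truncation vary. Given $\lambda_m\in(0,\bar\lambda]$, the quantities $D_n$, $b$ and $\theta$ are formed at time $n$ with $\lambda=\lambda_m$ and $a=\rho a_{\lambda_m}$, where $m=\lfloor\ell_n\rfloor$.

THEOREM 5.1. *Let $\{x_m\}$ be any real sequence. Let $p=1$ if $\rho\le1$ and $p=2$ if $\rho>1$, and consider*

$$\sum_m\frac{\sqrt m}{(1+\lambda_m\sqrt m)^p}\,e^{-x_m}.\tag{5.1}$$

(i) *If (5.1) converges, then for every adapted sequence, a.s. on $\{V_n\to\infty\}$,*

$$D_n\le v_n(b\ell_n+x_{\lfloor\ell_n\rfloor}/\theta)\quad\text{for all large }n.\tag{5.2}$$

(ii) *If (5.1) diverges and $\lambda_m\ge e^{-m}$ for large $m$, then there is an adapted sequence for which, a.s., $V_n\to\infty$ and the inequality in (5.2) fails infinitely often.*

PROOF. On $\{V_n\to\infty\}$, each value of $\lfloor\ell_n\rfloor$ occurs finitely often. So (i) follows from Theorem 3.2 and the Borel–Cantelli lemma.

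For (ii), apply Theorem 4.2(ii) with $x_m$ clipped to $[-\sqrt m,\sqrt m]$, increasing $m_0$ if necessary. The terms of (5.1) with $x_m>\sqrt m$ have a finite sum, and $w_me^{\sqrt m}\ge1$ for large $m$. Hence $\sum P(\mathcal C_m'\mid\mathcal F_{t_m})=\infty$, the sum being over those $m$ with $x_m\le\sqrt m$. For these $m$, clipping does not lower the boundary. The conditional Borel–Cantelli lemma completes the proof. □

COROLLARY 5.2. *Fix $\lambda,a>0$ and let $f$ be nondecreasing. Then (1.4) holds for every adapted sequence if and only if (1.5) holds. In particular, every adapted sequence satisfies*

$$\limsup_{n\to\infty}\frac{D_n-bV_n(\log\log V_n)^{1/2}}{v_n\log\log\log V_n}\le\frac1{p\theta}\quad\text{a.s. on }\{V_n\to\infty\},\tag{5.3}$$

*and some adapted sequence with $V_n\to\infty$ gives equality a.s.*

PROOF. For fixed $\lambda$, the ratio $w_m/m^{(1-p)/2}$ has a positive finite limit. Apply Theorem 5.1 with $x_m=f(m)$ for sufficiency and with $x_m=f(m+1)$ for necessity. For (5.3), take $f(t)=\beta\log t$, for which (1.5) holds exactly when $\beta>1/p$. □

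Thus $b$ is the best universal constant for every pair $(\lambda,a)$. By Lemma 1.1, $a_\lambda$ is the smallest $a$ for which (1.1) is true. At $a=a_\lambda$ the right side of (5.3) equals $\lambda+1/b_\lambda$, and any increase of $a$ halves it.

COROLLARY 5.3. *Let $\chi$ be positive and nondecreasing, and suppose that (1.2) holds.*

(i) *Let $\rho=1$ and $\lambda_m=K/m$, with any $K>0$. For every adapted sequence, $D_n<V_n\chi(V_n^2)$ for all large $n$, a.s. on $\{V_n\to\infty\}$.*

(ii) *Let $S_n$ be a supermartingale with $X_n\ge-\beta_n$, where $\beta_n\ge0$ is predictable. Then $S_n<V_n\chi(V_n^2)$ for all large $n$, a.s. on*

$$\{V_n\to\infty,\ \limsup\beta_n\ell_n^{3/2}/V_n<\infty\}.$$

PROOF. Put $g(t)=\frac12\chi^2(\exp(2e^t))$. Condition (1.2) becomes $\int^\infty\sqrt{g(t)}\,e^{t-g(t)}dt<\infty$. It follows that $g\to\infty$ and, by monotonicity, that $\sum\sqrt{g(m)}\,e^{m-g(m)}<\infty$. In particular, $g(m)\ge m$ for large $m$.

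Let $x_m=\min\{g(m)-m,2\log m\}-K'$. Then (5.1) converges for every $K'$. For $m\le\ell_n<m+1$, Lemma 1.1 with $\bar\lambda=K$ gives

$$b\ell_n+x_m/\theta\le\sqrt2\,m+x_m/\sqrt2+C+o(1),$$

whereas

$$V_n\chi(V_n^2)/v_n\ge\sqrt{2mg(m)}\ge\sqrt2\,m+(x_m+K')/\sqrt2-o(1).$$

A large $K'$ proves (i).

The function $V(\log\log V)^{-3/2}$ eventually increases to infinity. So on the event in (ii) there is an integer $K$ such that $\max_{i\le n}\beta_i\le Kv_n/\lfloor\ell_n\rfloor$ for all large $n$. The lower truncation in (i) is then inactive. Each truncated conditional mean is therefore nonpositive, and $S_n\le D_n$. Apply (i) to all integers $K$. □

Since $\chi^2(V_n^2)\ge2\lfloor\ell_n\rfloor$ eventually, part (ii) contains the convergence half of the theorem of Sasai, Miyabe and Takemura (2019), and it needs no upper bound on the increments. Their divergence half applies to every martingale in their class. No such statement is possible for all adapted sequences: for fixed $\lambda$ and $X_i\equiv1$, we have $D_n=0$ eventually.

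EXAMPLE 5.4. Let $\lambda_m=m^{-\alpha}$ with $\alpha\ge0$, and let $x_m=\beta\log m$. By Theorem 5.1, (5.2) holds for all adapted sequences if and only if

$$\beta>\begin{cases}\min(1+\alpha,\ 3/2),&\rho\le1,\\ \min(1/2+2\alpha,\ 3/2),&\rho>1.\end{cases}$$

The value $3/2$ is the one that the Kolmogorov–Erdős test gives for Brownian motion. The two cases reach it together at $\alpha=1/2$, that is, when the lower truncation level is of order $V_n/\log\log V_n$.
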